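\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\il}{\ensuremath{\mathbf{IL}}}
\newcommand{\extil}[1]{\ensuremath{\mathbf{IL}\mathsf{#1}}}
\newcommand{\ilmo}{\extil{M_0}}
\newcommand{\ilwstar}{\extil{W^*}}
\newcommand{\ilal}{\ensuremath{\mathbf{IL}(\mathrm{All})}}
\newcommand{\mo}{\ensuremath{\mathsf{M_0}}}
\newcommand{\ww}{\ensuremath{\mathsf{W}}}
\newcommand{\rr}{\mathsf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Ex}{\mathrm{Ex}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Modal Completeness for Universal Classes\\ of Veltman Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

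\begin{document}
\maketitle

\begin{abstract}
Goris and Joosten proved that the interpretability logics \ilmo{} and \ilwstar{} are complete for Veltman frames. We give a completeness theorem for every class of Veltman frames defined by universal first order conditions. The frame condition of \ww{} may be added whenever these conditions are convex, as those of $\mathsf M$, $\mathsf P$, \mo{} and the slim and broad series are. Without universality or convexity no uniform effective axiomatization exists. Our axioms are explicit, but there are infinitely many. For \mo{} one of them suffices, and we show that \ilwstar{} is complete even for finite frames of size $2^{O(n\log n)}$. For the slim and broad series no finite number suffices: every member after the first is incomplete, and the logic of its frames has no axiomatization in a bounded number of variables.
\end{abstract}

\section{Introduction}

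Interpretability logics add to provability logic a binary modality $A\rhd B$, read as ``$T+A$ interprets $T+B$''. Their standard modal semantics is that of Veltman frames. Completeness for this semantics has been established one logic at a time. De Jongh and Veltman treated \il, \extil{M}, \extil{P} and \extil{W} \cite{JV90,JV99}. Goris and Joosten \cite{GJ08} treated \ilmo{} and \ilwstar, by a step-by-step construction whose invariants have to be found anew for each logic.

Much of the later work uses Verbrugge's generalized semantics, where completeness and the finite model property are easier to obtain \cite{MPV17,MV20}. Meanwhile, the search for \ilal, the interpretability logic of all reasonable arithmetical theories, produced two infinite series of principles, the slim series $\rr_n$ and the broad series $\rr^n$ \cite{GJ20}. Recently Nedeljkovic \cite{Ned} characterized \ilal{} and showed that it is not finitely axiomatizable. We know of no completeness or incompleteness theorem for Veltman frames concerning $\rr_n$ or $\rr^n$ with $n\geq1$.

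The frames of \ilmo{} are given by a universal sentence. The frames of \ilwstar{} are given by the same sentence and a well-foundedness condition. In this paper we replace that sentence by arbitrary ones. We obtain three results.

First, we give a complete Hilbert-style axiomatization for every universal class of Veltman frames (Theorem \ref{theo:main}). If the class is convex, we do the same for those of its frames that validate \ww. This covers every combination of the conditions computed in \cite{GJ20}. Neither hypothesis can be dropped (Theorem \ref{theo:limits}).

Secondly, we strengthen the theorem of \cite{GJ08} for its own logics. A short construction reproves the completeness of \ilmo{} and shows that \ilwstar{} is complete for \emph{finite} Veltman frames (Theorem \ref{theo:finite}). The finite model property of \ilwstar{} for these frames is listed as open in \cite{MV20}.

Thirdly, we show that the infinite axiomatizations of the first result cannot be avoided (Theorem \ref{theo:negative}). Any set of principles from the two series that contains a member with $n\geq1$ is incomplete, with or without \ww. No complete logic between such a member and \ilal{} is finitely axiomatizable. It also follows that \ilmo{} and \ilwstar{} are incomplete for Visser's simplified frames.

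We do not determine exactly which universal classes have a finitely axiomatizable logic. In particular, we do not address whether the common first member $\rr_0=\rr^0$ of the two series suffices for its own frames.

\section{Interpretability logics}

This section fixes the notation and collects the results that we quote.

\subsection{Syntax and conventions}

Formulas are built from variables and $\bot$ by $\to$ and $\rhd$. We let $\Box A$ abbreviate $\neg A\rhd\bot$, and $\Diamond A$ abbreviate $\neg\Box\neg A$. The modality $\rhd$ binds more weakly than $\wedge$ and $\vee$, and more strongly than $\to$. The logic \il{} consists of the provability logic $\mathbf{GL}$ together with
\begin{gather*}
\Box(A\to B)\to A\rhd B,\qquad (A\rhd B)\wedge(B\rhd C)\to A\rhd C,\\
(A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C,\qquad \Diamond A\rhd A.
\end{gather*}
It proves $A\rhd A\wedge\Box\neg A$. A \emph{logic} is a set of formulas that contains \il{} and is closed under Modus Ponens, Necessitation and substitution. We write \extil{X} or $\il+\mathsf X$ for the least logic containing $\mathsf X$. MCS stands for maximal consistent set. We write $\Gamma\prec\Delta$ if $\Box A\in\Gamma$ always implies $A,\Box A\in\Delta$.

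The principles \mo{} and \ww{} are
\[
A\rhd B\to\Diamond A\wedge\Box C\rhd B\wedge\Box C
\qquad\text{and}\qquad
A\rhd B\to A\rhd B\wedge\Box\neg A .
\]
We have $\ilwstar=\extil{M_0W}$ \cite{GJ08}. Over \il{} the two principles are equivalent, respectively, to
\begin{gather}
A\rhd F\vee\Diamond C\to\Diamond A\wedge\Box\neg C\rhd F,\label{eq:mo}\\
A\rhd F\vee\Diamond A\to A\rhd F.\label{eq:w}
\end{gather}
In one direction take $B=F\vee\Diamond C$, respectively $B=F\vee\Diamond A$. In the other take $F=B\wedge\Box\neg C$, respectively $F=B\wedge\Box\neg A$.

The slim series $\rr_0,\rr_1,\ldots$ of \cite{GJ20} satisfies $\il+\rr_{n+1}\vdash\rr_n$. Its member $\rr_1$ is
\[
A\rhd B\to\neg(A\rhd\neg C)\wedge(E\rhd\Diamond A')\rhd B\wedge\Box C\wedge(E\rhd A').
\]
Up to renaming, $\rr_{2n}$ is $X_n\to Y_n\rhd Z_n$, where
\begin{align*}
X_0&=A_0\rhd B_0,\qquad Y_0=\neg(A_0\rhd\neg C_0),\qquad Z_0=B_0\wedge\Box C_0,\\
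X_{n+1}&=A_{n+1}\rhd B_{n+1}\wedge (X_n),\\
Y_{n+1}&=\neg(A_{n+1}\rhd\neg C_{n+1})\wedge(E_{n+1}\rhd Y_n),\\
Z_{n+1}&=B_{n+1}\wedge (X_n)\wedge\Box C_{n+1}\wedge(E_{n+1}\rhd A_n)\wedge(E_{n+1}\rhd Z_n).
\end{align*}
The broad series starts with $\rr^0=\rr_0$. For $n\geq1$, the principle $\rr^n$ is
\[
A\rhd B\to U_n\wedge(D_n\rhd A)\rhd B\wedge\Box C,
\]
where $U_1=\Diamond\neg(D_1\rhd\neg C)$ and $U_{n+1}=\Diamond((D_n\rhd D_{n+1})\wedge U_n)$. All members of both series belong to \ilal{} \cite{GJ20}.

\subsection{Semantics}

A \emph{(Veltman) frame} is a non-empty set of worlds with a transitive and conversely well-founded relation $R$ and, for each world $w$, a relation $S_w$ on $R[w]=\{x\mid wRx\}$. Each $S_w$ is reflexive and transitive, and $wRxRy$ implies $xS_wy$. If $wRx$, we say that $w$ \emph{sees} $x$. A \emph{leaf} is a world that sees nothing. The set $S_w[y]=\{z\mid yS_wz\}$ is the \emph{cone} of $y$ at $w$. In a model, $w\Vdash A\rhd B$ iff for every $y\in R[w]$ with $y\Vdash A$ the cone $S_w[y]$ contains a world forcing $B$.

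The formulas valid on a class $K$ of frames form a logic $\Log(K)$. Logics of this form are called \emph{complete}.

A frame validates \ww{} iff there is no infinite sequence $y_0S_wx_1Ry_1S_wx_2R\cdots$; we then call it a \emph{\ww-frame}. The frame conditions of $\mathsf M$, $\mathsf P$ and \mo{} are, in this order,
\[
yS_wzRu\to yRu,\qquad wRxRyS_wz\to yS_xz,\qquad wRxRyS_wzRu\to xRu
\]
(see \cite{JV90,GJ08}). Let $\sigma_j$ be the condition
\[
x_0Rx_1Ry_1S_{x_0}x_2Ry_2S_{x_1}x_3\cdots x_{j+1}Ry_{j+1}S_{x_j}x_{j+2}Ry_{j+2}\to y_{j+1}S_{x_{j+1}}y_{j+2},
\]
and put $\F_n=\{\sigma_0,\ldots,\sigma_n\}$. Let $\F^n$ be the condition
\[
x_{n+1}R\cdots Rx_1Rx_0Ry_0S_{x_1}y_1S_{x_2}\cdots S_{x_{n+1}}y_{n+1}Ru\to y_0S_{x_0}u .
\]
By \cite{GJ20}, $\F_{2n}$ is the frame condition of $\rr_{2n}$, and $\F^n$ is that of $\rr^n$.

\begin{lemma}\label{lemm:rone}
A frame that validates $\rr_1$ satisfies $\F_1$.
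\end{lemma}

\begin{proof}
It validates $\rr_0$, so it satisfies $\sigma_0$. Let $wRxRyS_wzRuS_xvRt$. Make $C$ true everywhere, and make $A,B,E,A'$ true just at $y,z,u,t$ respectively. Then $\rr_1$ at $w$ gives $z\Vdash E\rhd A'$, whence $uS_zt$.
\end{proof}

A \emph{clause} is the universal closure of $\alpha_1\wedge\cdots\wedge\alpha_k\to\beta_1\vee\cdots\vee\beta_l$, where $k,l\geq0$ and the atoms have the forms $xRy$, $yS_xz$ and $x=y$. It is a \emph{Horn} clause if $l\leq1$. Every universal sentence is equivalent to a finite set of clauses. For a set $H$ of first order conditions, an \emph{$H$-frame} is a frame satisfying $H$. We write $\Log(H)$ for the logic of the $H$-frames, and $\Log(H,\ww)$ for the logic of those that are \ww-frames.

\begin{definition}[Convexity]
A set $H$ of clauses is \emph{convex} if, for each clause in $H$ and each of its disjuncts $\beta_i$ of the form $yS_wz$, all $H$-frames satisfy
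\[
\alpha_1\wedge\cdots\wedge\alpha_k\wedge yS_wz\wedge wRxRy\to xRz ,
\]
where $x$ is a new variable.
\end{definition}

\begin{lemma}\label{lemm:convex}
Any union of the conditions $\F_n$, $\F^n$ and those of $\mathsf M$, $\mathsf P$ and \mo{} is convex.
\end{lemma}

\begin{proof}
A union of convex sets is convex. For $\mathsf M$ and \mo{} there is nothing to check. For $\mathsf P$ and $\F^n$, apply the same clause with the intermediate world in the place of $x$, respectively $x_0$.

For $\sigma_j\in\F_n$, suppose that its premise holds and $x_{j+1}RxRy_{j+1}$. Then $x_jRx$. If $j=0$ this follows by transitivity, and otherwise by $\sigma_{j-1}$ with $x$ for $y_{j+1}$. Now $\sigma_0$, applied to $x_jRxRy_{j+1}S_{x_j}x_{j+2}Ry_{j+2}$, gives $xRy_{j+2}$.
\end{proof}

\section{General exposition of the construction method}

As in \cite{GJ08}, we build a countermodel by adding points labeled with MCS's. A \emph{problem} is a formula $\neg(A\rhd B)$ in the label of a point $a$. It calls for a successor of $a$ that carries $A$, with the promise that $B$ will never appear in its cone at $a$. A \emph{deficiency} is a formula $A\rhd B$ at $a$ together with a successor $y$ of $a$ that carries $A$. It calls for a point carrying $B$ in the cone of $y$.

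The frame conditions add transitions, and these may break an earlier promise. Invariants are meant to prevent this. Instead of guessing them, we describe all the ways in which a finite stage can go wrong. Each way depends on one formula at each point. The formula at the newest point can be traded for a $\rhd$-formula at an older point. Repeating this, we arrive at a single formula at the root, and we take its negation as an axiom.

The resulting axioms are close to the labeled tableaux for Horn logics of Hakoniemi and Joosten \cite{HJ16}. Those tableaux give no Hilbert system and do not cover \ww. For normal modal logics, axiomatizations of elementary classes by infinite series of approximating formulas are due to Hodkinson \cite{Hod06}. What needs extra care here are the two well-foundedness conditions, which are not first order. For $R$ we use Löb's axiom in the usual way. For \ww{} we let deficiencies make promises too, as in the labeling lemmas of \cite{GBJM}. Convexity ensures that these promises are enough.

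\section{The construction method}

We shall define sets of formulas $\Ax(H)$ and $\Ax^{\ww}(H)$ and prove the following.

\begin{theorem}\label{theo:main}
Let $H$ be a set of clauses.
\begin{enumerate}
\item $\Log(H)=\il+\Ax(H)$.
\item If $H$ is convex, then $\Log(H,\ww)=\il+\Ax^{\ww}(H)$.
\end{enumerate}
Both sets of axioms can be listed effectively from a listing of $H$.
\end{theorem}

We treat the two parts together, and speak of the plain version and the \ww-version.

\subsection{Preparing the construction}

Let $H^+$ consist of $H$, the equality axioms, and the clauses that define Veltman frames apart from converse well-foundedness.

\begin{definition}[Positions]
A \emph{position} $P$ consists of a finite set of \emph{points}, a finite set of \emph{facts} and a finite set of \emph{promises}. A fact is an atom whose variables are points of $P$. A promise is a triple $(a,c,B)$ of two points and a formula. The position $P_0$ has one point $0$ and no facts or promises. We use three ways of extending a position.
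\begin{itemize}
\item $P+\beta$ adds the fact $\beta$.
\item $P+_R(a,B)$ adds a new point $c$, the fact $aRc$ and the promise $(a,c,B)$.
\item $P+_S(a,y,A)$ is defined if $aRy$ is a fact. It adds a new point $c$ and the fact $yS_ac$. In the \ww-version it also adds the promise $(a,c,\Diamond A)$.
\end{itemize}
\end{definition}

A \emph{demand} on $P$ assigns a formula to each point of $P$. The demand $[x:A]$ assigns $A$ to $x$ and $\top$ to all other points. Conjunctions of demands are taken pointwise.

\begin{definition}[Obstructions]
The \emph{obstructions} of a position $P$ are the demands generated by the following rules.
\begin{enumerate}
\item[O1] If $(a,c,B)$ is a promise and $cS_ay$ is a fact, then $[y:B]$ is an obstruction.
\item[O2] If $x=y$ is a fact, then $[x:A]\wedge[y:\neg A]$ is an obstruction.
\item[O3] Let $\alpha_1\wedge\cdots\wedge\alpha_k\to\beta_1\vee\cdots\vee\beta_l$ be an instance, over the points of $P$, of a clause in $H^+$, and let all $\alpha_i$ be facts. If $\delta_i$ is an obstruction of $P+\beta_i$ for each $i$, then $\delta_1\wedge\cdots\wedge\delta_l$ is an obstruction.
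\end{enumerate}
In the last two rules, $\delta_1,\ldots,\delta_m$ ($m\geq0$) are obstructions of an extension $P'$ of $P$ with new point $c$. We let $\delta$ be the conjunction of their restrictions to $P$, and $E=\delta_1(c)\vee\cdots\vee\delta_m(c)$.
\begin{enumerate}
\item[O4] If $P'=P+_R(a,B)$, then $\delta\wedge[a:\neg(E\rhd B)]$ is an obstruction.
\item[O5] If $P'=P+_S(a,y,A)$, then $\delta\wedge[y:A]\wedge[a:A\rhd E]$ is an obstruction.
\end{enumerate}
The set of formulas $\neg\delta(0)$, with $\delta$ an obstruction of $P_0$, is called $\Ax(H)$ in the plain version and $\Ax^{\ww}(H)$ in the \ww-version.
\end{definition}

Clearly these sets can be listed effectively from a listing of $H$.

\begin{remark}\label{rema:example}
Let $H$ be the condition of \mo. Starting from a point $w$, add points with $wRxRyS_wy'Rz$. Let the three $R$-steps carry the promises $(w,x,F)$, $(x,y,\bot)$ and $(y',z,\bot)$. We work backwards, up to equivalence.

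By O3 we may use the fact $xRz$, so O5 with $m=0$ gives $[x:\Box\neg C]\wedge[z:C]$. Removing $z$ gives $[x:\Box\neg C]\wedge[y':\Diamond C]$. Since $xS_wy'$ is derivable, $[y':F]$ is an obstruction too. Removing $y'$ gives $[w:A\rhd F\vee\Diamond C]\wedge[x:\Box\neg C]\wedge[y:A]$. Removing $y$ and $x$, we arrive at the axiom \eqref{eq:mo}. In the \ww-version, the shorter position $wRyS_wy'$ yields \eqref{eq:w} in the same way.
\end{remark}

A \emph{realization} of $P$ in a model is a map $h$ from points to worlds that makes all facts true and keeps all promises. Keeping $(a,c,B)$ means that no world in $S_{h(a)}[h(c)]$ forces $B$. The map $h$ \emph{meets} $\delta$ if $h(x)\Vdash\delta(x)$ for all points $x$.

\begin{lemma}[Soundness]\label{lemm:sound}
In a model on an $H$-frame, no realization of $P$ meets an obstruction of $P$. In the \ww-version this holds if the frame is also a \ww-frame.
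\end{lemma}

\begin{proof}
By induction on the generation of the obstruction. Rules O1 and O2 are immediate. In O3, $h$ realizes some $P+\beta_i$.

In O4, $h(a)$ sees a world $q\Vdash E$ whose cone at $h(a)$ omits $B$. Sending $c$ to $q$ gives a realization of $P'$ that meets some $\delta_i$.

In O5, put $w=h(a)$. In the plain version we send $c$ to any $q\in S_w[h(y)]$ forcing $E$. In the \ww-version, first choose $y^*\in S_w[h(y)]$ that forces $A$ and has no world forcing $\Diamond A$ in its cone. If there were none, we could start at $h(y)$ and produce an infinite sequence $y_0S_wx_1Ry_1S_w\cdots$ with all $y_i\Vdash A$. Now send $c$ to some $q\in S_w[y^*]$ forcing $E$. As $S_w[q]\subseteq S_w[y^*]$, the new promise is kept. In both versions the extended map meets some $\delta_i$.
\end{proof}

\subsection{The main lemma}

Let $L$ be $\il+\Ax(H)$ or $\il+\Ax^{\ww}(H)$, according to the version. A \emph{labeling} $\nu$ of $P$ assigns an $L$-MCS to each point. It \emph{meets} $\delta$ if $\delta(x)\in\nu(x)$ for all $x$. We call $(P,\nu)$ \emph{safe} if $\nu$ meets no obstruction of $P$. By the choice of the axioms, every labeling of $P_0$ is safe. Safety is the only invariant we need.

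\begin{lemma}[Main Lemma]\label{lemm:main}
Let $(P,\nu)$ be safe.
\begin{enumerate}
\item For every instance of a clause as in \textup{O3}, some $(P+\beta_i,\nu)$ is safe.
\item If $\neg(G\rhd B)\in\nu(a)$, then $\nu$ extends to a safe labeling of $P+_R(a,B)$ with $G,\Box\neg G\in\nu(c)$.
\item If $aRy$ is a fact, $A\in\nu(y)$ and $A\rhd G\in\nu(a)$, then $\nu$ extends to a safe labeling of $P+_S(a,y,A)$ with $G,\Box\neg G\in\nu(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is immediate from O3. For the others, let $P'$ be the extended position. Let $J$ consist of the formulas $\delta(c)$, where $\delta$ is an obstruction of $P'$ whose restriction to $P$ is met by $\nu$. Any MCS that contains $G$ and $\Box\neg G$ and is disjoint from $J$ will do as $\nu(c)$.

Suppose there is none. Then $L\vdash G\wedge\Box\neg G\to E$ for some disjunction $E=\delta_1(c)\vee\cdots\vee\delta_m(c)$ of members of $J$. Hence $L\vdash G\rhd E$. In the second item we get $\neg(E\rhd B)\in\nu(a)$, and in the third we get $A\rhd E\in\nu(a)$. So $\nu$ meets an obstruction given by O4 or O5, a contradiction.
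\end{proof}

\subsection{Completeness and the main lemma}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Soundness is Lemma \ref{lemm:sound} for $P_0$. For completeness, let $L\nvdash\varphi$, and let $\D$ be the set of subformulas of $\neg\varphi$. By L\"ob's rule there is an MCS containing $\neg\varphi$ and $\Box\varphi$. We take it as $\nu(0)$.

We now apply the Main Lemma $\omega$ times, according to a fair schedule. Thus every instance of a clause whose premises become facts is eventually treated. So is every problem and every deficiency that arises from a $\rhd$-formula in $\D$. All stages are safe.

\medskip\noindent
\textbf{The frame.} In the union of the stages, the equality facts form a congruence. By O2, congruent points have the same label. Let $M$ be the quotient, with a variable true at $x$ iff it is in $\nu(x)$. Then $M$ satisfies $H^+$. By O1, if $(a,c,B)$ is a promise and $cS_ay$, then $B\notin\nu(y)$.

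Let $aRy$ and $\Box C\in\nu(a)$. By O5 with $m=0$, the demand $[y:\neg C]\wedge[a:\neg C\rhd\bot]$ is an obstruction at some stage. So $C\in\nu(y)$. Applying this to $\Box\Box C$ as well, we see that $\nu(a)\prec\nu(y)$. Each label contains $G$ and $\Box\neg G$ for some $G\in\D$, and two members of an $R$-chain cannot have the same $G$. So $R$ is conversely well-founded, and $M$ is based on an $H$-frame.

\medskip\noindent
\textbf{Truth lemma.} For $C\in\D$ we have $x\Vdash C$ iff $C\in\nu(x)$, by induction on $C$. If $A\rhd B\in\nu(a)$, use that all deficiencies have been treated. If $\neg(A\rhd B)\in\nu(a)$, use the point added for this problem and its promise. Hence $\varphi$ fails in $M$, which proves the first part.

\medskip\noindent
\textbf{The condition of \ww.} Let $H$ be convex and consider the \ww-version. For $wRz$ put
\[
N_w(z)=\{A\in\D\mid \Diamond A\notin\nu(z')\text{ for all }z'\in S_w[z]\}.
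\]
Clearly $yS_wz$ implies $N_w(y)\subseteq N_w(z)$. We claim that in $M$
\begin{equation}\label{eq:good}
wRxRyS_wz\ \Longrightarrow\ xRz,\text{ or }\Diamond A\in\nu(x)\text{ for some }A\in N_w(z).
\end{equation}
We use induction on the stage at which the fact $yS_wz$ was added, and distinguish the ways in which this happened.
\begin{itemize}
\item It was added for a deficiency, with $A\in\nu(y)$. Then $\Diamond A\in\nu(x)$, and the promise $(w,z,\Diamond A)$ gives $A\in N_w(z)$.
\item It was added because $y=z$ or $yRz$. Then $xRz$.
\item It was added by transitivity from $yS_wy'S_wz$. Apply the induction hypothesis to $yS_wy'$. If it gives $xRy'$, apply it also to $y'S_wz$. Otherwise use $N_w(y')\subseteq N_w(z)$.
\item It was added by an equality axiom. Then it denotes the same transition in $M$ as an earlier fact.
\item It was added by a clause of $H$. As $M$ is based on an $H$-frame, convexity gives $xRz$.
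\end{itemize}

Now suppose that $y_0S_wx_1Ry_1S_wx_2R\cdots$ is infinite. The sets $N_w(x_i)$ increase with $i$. If $\Diamond A\in\nu(x_i)$, then $A\notin N_w(x_i)$. So by \eqref{eq:good}, for each $i$ either $x_iRx_{i+1}$ or $N_w(x_i)\subsetneq N_w(x_{i+1})$. The latter happens only finitely often, so we obtain an infinite $R$-chain. This is impossible, and $M$ is based on a \ww-frame.
\end{proof}

By Lemma \ref{lemm:convex} we get the following.

\begin{corollary}\label{coro:series}
Let $H$ be any union of the conditions $\F_n$, $\F^n$ and those of $\mathsf M$, $\mathsf P$ and \mo. Then $\Log(H)=\il+\Ax(H)$ and $\Log(H,\ww)=\il+\Ax^{\ww}(H)$.
\end{corollary}

\subsection{The hypotheses are needed}

One would like Theorem \ref{theo:main} to hold for all first order conditions, and its second part to hold without convexity. Both wishes fail, however the axioms are chosen, as long as they are chosen effectively.

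\begin{theorem}\label{theo:limits}
No algorithm lists $\Log(H)$ from a decision procedure for $H$, where $H$ ranges over sets of first order sentences. No algorithm lists $\Log(H,\ww)$ from a decision procedure for $H$, where $H$ ranges over sets of Horn clauses.
\end{theorem}

\begin{proof}
In each case we give a formula $\psi$, a finite set $H_0$ and conditions $\eta_0,\eta_1,\ldots$ with the following property. For $Y\subseteq\omega$, the formula $\psi$ is in the logic belonging to $H_0\cup\{\eta_k\mid k\in Y\}$ iff $Y=\omega$. This suffices. For, let $Y$ be the set of $k$ such that a given machine has not halted within $k$ steps. An algorithm as in the theorem would then enumerate the machines that never halt.

In the first case, take $\psi=\bot$. Let $H_0$ say that $R$ is a strict linear order with a least element, in which every element but the greatest has an immediate successor. By converse well-foundedness all $H_0$-frames are finite, and all finite sizes occur. Let $\eta_k$ say that the size is not $k+1$.

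In the second case, let $\gamma$ abbreviate $wRuRvRrRx_0Ry_0$. The set $H_0$ consists of
\[
\gamma\wedge vRzS_ux\to vRx\qquad\text{and}\qquad\gamma\wedge yS_vzS_ux\to yS_wx ,
\]
and $\eta_k$ is
\[
\gamma\wedge y_0S_vz_0S_ux_1Ry_1S_vz_1S_u\cdots S_ux_kRy_kS_vz_kRt\to\bot .
\]
For variables $p$ and $q$, let $\psi$ be the negation of
\[
\Diamond\big((p\rhd\Diamond q)\wedge\Diamond((q\rhd p\vee\Diamond\top)\wedge\Diamond\Diamond\Diamond q)\big).
\]

Suppose that $Y=\omega$ and that $\psi$ fails at $w$. We find worlds satisfying $\gamma$ with $u\Vdash p\rhd\Diamond q$, $v\Vdash q\rhd p\vee\Diamond\top$ and $y_0\Vdash q$. Given $vRy_k\Vdash q$, take $y_kS_vz_k\Vdash p\vee\Diamond\top$. By $\eta_k$ we have $z_k\Vdash p$, so we find $z_kS_ux_{k+1}Ry_{k+1}\Vdash q$. By $H_0$ we have $vRy_{k+1}$ and $y_kS_wx_{k+1}$. So the process continues forever, and the frame is not a \ww-frame.

Suppose that $n\notin Y$. Take the worlds
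\[
w,\ u,\ v,\ r,\ x_0,\ y_0,\ z_0,\ \ldots,\ x_n,\ y_n,\ z_n,\ t
\]
in this order. Let $w$, $u$ and $v$ see all later worlds. Let $r$ see $x_0$ and $y_0$, let $x_i$ see $y_i$, and let $z_n$ see $t$. Let $S_w$ be the displayed order on $R[w]$. The other relations are minimal subject to $y_iS_vz_i$ and $z_iS_ux_{i+1}$.

All transitions go forward, so this is a \ww-frame. The formula $\gamma$ has just one solution, and $H_0$ follows. In a solution of the premise of $\eta_k$, the values of $x_1,\ldots,x_k$ and $z_k$ cannot be leaves. Following the path from $y_0$, we see that each variable takes its namesake as its value and that $k=n$. So $\eta_k$ holds for $k\neq n$. With $q$ true at the $y_i$ and $p$ true at the $z_i$ for $i<n$, the formula $\psi$ fails at $w$.
\end{proof}

\section{The logics \ilmo{} and \ilwstar}

For the condition of \mo, the axioms of Remark \ref{rema:example} already imply all the others. We prove this in the following strong form.

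\begin{theorem}\label{theo:finite}
The logic \ilmo{} is complete. If $\ilwstar\nvdash\varphi$, then $\varphi$ fails on an \ilwstar-frame with at most $n^{4n}$ worlds, where $n$ is the number of subformulas of $\varphi$, counting $\bot$.
\end{theorem}

The completeness of both logics is the main result of \cite{GJ08}, where the frames need not be finite. Finite generalized frames for \ilwstar{} were obtained in \cite{MPV17}.

\subsection{Overview of difficulties}

If $wRxRyS_wz$, then $z$ has to inherit the $\Box$-formulas of $x$, and this for all $x$ between $w$ and $y$ at once. An idea from \cite{GJ08} is to keep these $x$ linearly ordered by their $\Box$-formulas. We build this order into the worlds. Each world has an \emph{anchor} whose $\Box$-formulas it inherits. A world is determined by its anchor and a bounded amount of further data, so that witnesses are reused automatically. In the presence of \ww, each world gains a $\Box$-formula over its anchor, and this makes the frame finite.

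\subsection{Preliminaries}

We work in either of the two logics. For an MCS $\Gamma$, put $\Ex(\Gamma)=\{C\mid\Box\neg C\in\Gamma\}$. This set contains $\bot$ and is closed under disjunction. We put $\Diamond\Phi=\{\Diamond C\mid C\in\Phi\}$.

We say that $\Delta$ \emph{avoids $\Phi$ over $\Gamma$} if $E\rhd\bigvee\Phi'\notin\Gamma$ for all $E\in\Delta$ and all finite $\Phi'\subseteq\Phi$. In that case $\Gamma\prec\Delta$ and $\Delta\cap\Phi=\varnothing$. Adding $\Diamond\bot$ to $\Phi$ makes no difference. Up to negation this is the assuring successor relation of \cite{GBJM}, and the next lemma is known from there.

\begin{lemma}\label{lemm:avoid}
Let $\Gamma$, $\Delta$ and $\Theta$ be MCS's.
\begin{enumerate}
\item If $G\rhd\bigvee\Phi'\notin\Gamma$ for all finite $\Phi'\subseteq\Phi$, then some MCS containing $G$ and $\Box\neg G$ avoids $\Phi$ over $\Gamma$.
\item The same conclusion holds if $A\rhd G\in\Gamma$, $A\in\Delta$ and $\Delta$ avoids $\Phi$ over $\Gamma$. In \ilwstar{} it then also holds for $\Phi\cup\{\Diamond A\}$.
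\item If $\Theta$ avoids $\Phi$ over $\Gamma$ and $\Theta\prec\Delta$, then $\Delta$ avoids $\Phi\cup\Diamond\Ex(\Theta)$ over $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ range over finite disjunctions of members of $\Phi$.

1. The formulas $E$ such that $E\rhd F\in\Gamma$ for some $F$ are closed under disjunction. None of them follows from $G\wedge\Box\neg G$, since otherwise $G\rhd F\in\Gamma$. Now use Lindenbaum's lemma.

2. If $G\rhd F\in\Gamma$, then $A\rhd F\in\Gamma$, which is impossible. In \ilwstar, $G\rhd F\vee\Diamond A\in\Gamma$ also gives $A\rhd F\in\Gamma$, by \eqref{eq:w}. So the first item applies.

3. Suppose that $E\in\Delta$, $C\in\Ex(\Theta)$ and $E\rhd F\vee\Diamond C\in\Gamma$. By \eqref{eq:mo} we have $\Diamond E\wedge\Box\neg C\rhd F\in\Gamma$. But $\Diamond E\wedge\Box\neg C\in\Theta$, a contradiction.
\end{proof}

\subsection{The frame}

Let $\varphi$ be unprovable, and let $\D$ consist of $\bot$ and the subformulas of $\varphi$. We generate worlds $z$ inductively, each with an MCS $\Gamma_z$ and a finite set of worlds $V(z)$. We write $\Ex(z)$ for $\Ex(\Gamma_z)$. The root $\rho$ has $\neg\varphi\in\Gamma_\rho$ and $V(\rho)=\{\rho\}$, and no world sees it.

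Every other world is a tuple $z=(p,a,B,A,G)$. Here $p=p(z)$ and $a=a(z)$ are earlier worlds, the \emph{parent} and the \emph{anchor} of $z$, and $B=B(z)$, $A=A(z)$ and $G$ are in $\D$. We put
\[
V(z)=\{z\}\cup V(a),\qquad xRz\iff x\in V(p).
\]
So $V(z)$ is the chain $z,a(z),a(a(z)),\ldots,\rho$. For $w\in V(z)\setminus\{z\}$, let $c$ be the member of this chain with $a(c)=w$. We put $B_w(z)=B(c)$ if $p(c)=w$, and $B_w(z)=\bot$ otherwise.

A tuple is admitted as a world if it satisfies two conditions.
\begin{enumerate}
\item[A1] Either $a=p$ and $A=\bot$, or else $pRa$ and $B=B_p(a)$. In the second case we require $A=\bot$ for \ilmo, and $A\notin\Ex(a)$ for \ilwstar.
\item[A2] Some MCS containing $G$ and $\Box\neg G$ avoids $\{B,\Diamond A\}\cup\Diamond\Ex(a)$ over $\Gamma_p$. We fix one as $\Gamma_z$.
\end{enumerate}

By induction, $p(z)\in V(a(z))$. Hence $B_p(a)$ in A1 is defined, and $R$ is transitive and irreflexive. Also $B_{p(z)}(z)=B(z)$.

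By A2 we have $\Ex(a(z))\subseteq\Ex(z)$. Thus $xRz$ implies $\Ex(x)\subseteq\Ex(p(z))$, and so $\Gamma_x\prec\Gamma_z$. It follows that $xRz$ implies $G\in\Ex(z)\setminus\Ex(x)$, where $G$ is the last entry of $z$. As $\D$ is finite, $R$ is conversely well-founded.

For $wRz$ we define a world $a_w(z)$. If $w=p(z)$, it is $a(z)$. Otherwise it is the first member of the chain $V(p(z))$ that is seen by $w$, and it is $w$ if there is no such member. Finally we put
\[
yS_wz\iff wRy,\ \ wRz,\ \ B_w(y)=B_w(z)\ \text{ and }\ a_w(y)\in V(a_w(z)).
\]

\subsection{Invariants}

\begin{lemma}\label{lemm:inv}
Let $wRz$.
\begin{enumerate}
\item $a_w(z)\in V(a(z))$.
\item If $wRxRz$, then $x\in V(a_w(z))$ and $B_w(x)=B_w(z)$.
\item $\Gamma_z$ avoids $\{B_w(z)\}\cup\Diamond\Ex(a_w(z))$ over $\Gamma_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from $V(p(z))\subseteq V(a(z))$.

For the second, note that $w\neq p(z)$, since otherwise $x\in V(w)\subseteq V(p(x))$ and $xRx$. So $x$ is a member of $V(p(z))$ seen by $w$, whence $x\in V(a_w(z))$. The chain $V(z)$ passes through $x$ before it reaches $w$, so $B_w(x)=B_w(z)$.

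The third item goes by induction on the generation of $z$. If $w=p(z)$, it follows from A2. Let $w\neq p(z)$ and put $x=a_w(z)$. If $x\neq w$, then $wRxRz$, and we apply Lemma \ref{lemm:avoid}.3 to the induction hypothesis for $x$. If $x=w$, then $w$ does not see the member $c$ of $V(p(z))$ with anchor $w$. So $p(c)\neq w$ and $B_w(z)=\bot$. As $\Diamond C\rhd\bot\in\Gamma_w$ for $C\in\Ex(w)$, the claim follows from $\Gamma_w\prec\Gamma_z$.
\end{proof}

Each $S_w$ is clearly reflexive and transitive on $R[w]$. By the first two items, $wRxRz$ implies $xS_wz$. So we have a frame. Moreover,
\begin{equation}\label{eq:chain}
wRxRyS_wz\ \Longrightarrow\ x\in V(a_w(y))\subseteq V(a_w(z))\subseteq V(a(z)).
\end{equation}
If in addition $zRu$, then $V(z)\subseteq V(p(u))$ and hence $xRu$. So the frame validates \mo.

\subsection{Solving problems and deficiencies}

Let a variable be true at $z$ iff it is in $\Gamma_z$. We show by induction that $z\Vdash C$ iff $C\in\Gamma_z$, for all $C\in\D$. Only formulas $A\rhd G$ need attention.

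\medskip\noindent
\textbf{Problems.} Let $\neg(A\rhd G)\in\Gamma_w$. We have $\Diamond C\rhd\bot\in\Gamma_w$ for $C\in\Ex(w)$. So by Lemma \ref{lemm:avoid}.1, the tuple $y=(w,w,G,\bot,A)$ is a world. It is seen by $w$, and $A\in\Gamma_y$. If $yS_wz$, then $B_w(z)=G$, so $G\notin\Gamma_z$ by Lemma \ref{lemm:inv}.3.

\medskip\noindent
\textbf{Deficiencies.} Let $A\rhd G\in\Gamma_w$, $wRy$ and $A\in\Gamma_y$. Put $x=a_w(y)$ and $B=B_w(y)$. We look for a world $z=(w,x,B,A',G)$, because then $yS_wz$ and $G\in\Gamma_z$.
\begin{itemize}
\item If $w=p(y)$, take $A'=A(y)$. Condition A1 is inherited from $y$, and A2 follows from A2 for $y$ by Lemma \ref{lemm:avoid}.2.
\item If $w\neq p(y)$ and $x=w$, take $A'=\bot$.
\item Otherwise $wRxRy$, so $B=B_w(x)$ and $A\notin\Ex(x)$. Take $A'=\bot$ for \ilmo, and $A'=A$ for \ilwstar.
\end{itemize}
In the last two cases A1 is clear, and A2 follows from Lemmas \ref{lemm:inv}.3 and \ref{lemm:avoid}.2.

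\subsection{Rounding up}

\begin{proof}[Proof of Theorem \ref{theo:finite}]
We have seen that $\varphi$ fails at $\rho$ and that the frame validates \mo. This settles \ilmo.

For \ilwstar, every world $z=(p,a,B,A,G)$ satisfies $\Ex(a)\cap\D\subsetneq\Ex(z)\cap\D$. The new formula is $G$ if $a=p$, and $A$ otherwise. As $\bot\in\Ex(\rho)$, we get $|V(z)|\leq n$. By \eqref{eq:chain}, in a sequence $y_0S_wx_1Ry_1S_wx_2R\cdots$ the sets $V(x_i)$ increase strictly. So we have a \ww-frame.

The parent of a world with anchor $a$ lies in $V(a)$. Hence each world is the anchor of at most $n^4$ worlds. So there are at most $\sum_{i<n}n^{4i}\leq n^{4n}$ worlds in all.
\end{proof}

\section{The slim and the broad series}

We now show that nothing like Theorem \ref{theo:finite} holds further up the two series. The tree frames in the statement are defined in Section \ref{subs:trees}. They validate all the principles under discussion.

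\begin{theorem}\label{theo:negative}
\leavevmode
\begin{enumerate}
\item Let $\mathsf X$ be any set of principles among \mo, \ww, the $\rr_n$ and the $\rr^n$. If $\mathsf X$ contains some $\rr_n$ or $\rr^n$ with $n\geq1$, then \extil{X} is incomplete.
\item Let $K$ be a class of frames that satisfies $\F_1$, or satisfies $\F^n$ for some $n\geq1$. If $\Log(K)$ is valid on all tree frames, then it has no axiomatization over \il{} in a bounded number of variables.
\end{enumerate}
\end{theorem}

An earlier incompleteness result in this area is that of \cite{GJ11} for \extil{P_0W^*}. For the single logic \ilal, the conclusion of the second part is Theorem B of \cite{Ned}.

\subsection{Overview of difficulties}

For \mo, the requirements on a new world were linearly ordered, and it was enough to meet the strongest one. A condition with two $S$-steps can impose arbitrarily many independent requirements on one world. A formula in $m$ variables can tell at most $2^m$ leaves apart, and so it cannot keep track of them all. Counting arguments of this type go back to \cite{MSS79}.

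\subsection{Preliminaries}\label{subs:trees}

\begin{definition}[Tree frames]
Let $(T,\leq)$ be a finite tree in which every node $t$ other than the root has an \emph{owner} $o(t)<t$. A node $x<t$ is \emph{open in $t$} if it owns its child on the way to $t$. The associated \emph{tree frame} has
\[
xRt\iff x\text{ is open in }t\text{ and }x\leq o(t),\qquad yS_xz\iff xRy,\ xRz\text{ and }y\leq z .
\]
\end{definition}

In a tree frame, $xRy\leq y'Rz$ implies $xRz$, because $x$ is open in $z$ and $x<y'\leq o(z)$. It follows that tree frames are frames, and that they satisfy the condition of \mo{} and all $\F_n$ and $\F^n$. They are also \ww-frames, since they are finite and all transitions go up the tree. Related trees are used in \cite{Ned}.

We need a way to unravel a model into tree frames, in the manner of \cite{Vis88}. Call a finite model \emph{acyclic} if its worlds can be linearly ordered so that no transition goes backward.

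A \emph{run} in such a model is a sequence of worlds $q_0,\ldots,q_n$ with numbers $o(i)<i$ for $1\leq i\leq n$, such that each step $i$ is of one of the two kinds below. An index $x$ is \emph{open} if step $x+1$ is of the first kind.
\begin{itemize}
\item An \emph{$R$-step} has $o(i)=i-1$ and $q_{i-1}Rq_i$.
\item An \emph{$S$-step} has $o(i)=x$ for an open $x\leq o(i-1)$, and $q_{i-1}S_{q_x}q_i$. Moreover, neither $q_{i-1}=q_i$ nor $q_{i-1}Rq_i$.
\end{itemize}
The model is \emph{tame} if $R[q_n]\subseteq S_{q_x}[q_{x+1}]$ whenever a run ends with an $S$-step $n$ and $x$ is open with $o(n)<x<n$. This is trivially so when $q_n$ is a leaf.

\begin{lemma}\label{lemm:unravel}
A formula that is valid on all tree frames is true everywhere in every finite, acyclic and tame model.
\end{lemma}

\begin{proof}
We first show that in any run
\begin{equation}\label{eq:run}
x\text{ is open and }x\leq o(n)\ \Longrightarrow\ q_{x+1}S_{q_x}q_n .
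\end{equation}
We use induction on $n$ and put $a=o(n)$, so that $q_aRq_n$. Let $x=a$. Then either $n=x+1$, or step $n$ is an $S$-step and the induction hypothesis applies to $n-1$. Let $x<a$. If $x\leq o(a)$, then $q_{x+1}S_{q_x}q_aRq_n$ by the induction hypothesis. Otherwise $o(a)<x<a$, so step $a$ is an $S$-step and tameness applies.

The runs from a given world form a finite tree. Let the owner of a run of $n$ steps be its initial part of $o(n)$ steps. In the resulting tree frame, give each run the valuation of its last world. We show by induction that a run and its last world force the same formulas. Consider $A\rhd B$ and a run $\pi$ that ends with $q_x$.

If $q_x\nVdash A\rhd B$, extend $\pi$ by an $R$-step to a world $q_{x+1}\Vdash A$ whose cone at $q_x$ omits $B$. By \eqref{eq:run}, the cone of this run at $\pi$ omits $B$ too.

If $q_x\Vdash A\rhd B$, let $\pi$ see a run $\tau$ that ends with $q_n\Vdash A$. By \eqref{eq:run} we have $q_xRq_n$, so $q_nS_{q_x}q\Vdash B$ for some $q$. If $q=q_n$, then $\tau$ itself is the required witness. If $q_nRq$, extend $\tau$ to $q$ by an $R$-step. Otherwise extend it to $q$ by an $S$-step with owner $x$. In each case the resulting run lies in $S_\pi[\tau]$.
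\end{proof}

The frames $G$ below come with a set of \emph{glued} leaves. A valuation is \emph{admissible} if the glued leaves agree on all variables. They then agree on all formulas. So the set $\Lambda(G)$ of formulas that are true everywhere under all admissible valuations is closed under substitution, and it is a logic.

We specify each $S_p$ by a list of arrows. It is the least reflexive and transitive relation on $R[p]$ that contains these arrows and the $R$-transitions within $R[p]$.

\subsection{The slim series}

Let $\Psi_k$ be the formula
\[
A\rhd\bigvee_{l=1}^k(\Diamond E\wedge\Box\neg C_l)\ \to\ \Box\Big(\bigwedge_{l=1}^k(E\rhd\Diamond C_l)\to\Box\neg A\Big).
\]
The frame $G_k$ has the worlds
\[
w,\ x,\ y_1,\ldots,y_k,\ z_1,\ldots,z_k,\ u,\ v,\ t_1,\ldots,t_k ,
\]
and the $y_l$ are glued. The world $w$ sees all others. The world $x$ sees $u$, $v$, all $y_l$ and all $t_l$. The world $v$ sees all $t_l$. The world $z_l$ sees $u$ and the $t_h$ with $h\neq l$. The arrows are
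\[
S_w\colon\ y_l\to z_l,\qquad S_x\colon\ y_l\to u\to v,\qquad S_{z_l}\colon\ u\to t_h\quad(h\neq l).
\]

\begin{lemma}\label{lemm:slim}
\leavevmode
\begin{enumerate}
\item $\Psi_k$ is valid on all $\F_1$-frames, but $\Psi_k\notin\Lambda(G_k)$.
\item Let $\chi$ be valid on all tree frames, and let at most $m$ variables have an occurrence of modal depth at most $3$ in $\chi$. If $k>2^m$, then $\chi\in\Lambda(G_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\Psi_k$ fails at a world $w$ of an $\F_1$-frame, we find $wRxRyS_wzRu$ with $u\Vdash E$, $z\Vdash\Box\neg C_l$ and $x\Vdash E\rhd\Diamond C_l$ for some $l$. By $\sigma_0$ we have $xRu$, so $uS_xvRt\Vdash C_l$ for some $v$ and $t$. By $\sigma_1$ we have $zRt$, a contradiction. In $G_k$, make $A$ true at the $y_l$, $E$ true at $u$, and $C_l$ true at $t_l$. Then $\Psi_k$ fails at $w$.

2. There is no chain of four $R$-transitions in $G_k$. So replacing the other variables of $\chi$ by $\bot$ does not change its truth anywhere, and we may assume that $\chi$ has at most $m$ variables. Fix an admissible valuation of these. Two leaves $t_i$ and $t_j$ with $i\neq j$ agree. We modify the frame in two ways.
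\begin{itemize}
\item Of the $y_l$, the world $x$ now sees only $y_i$. The arrows $x\to y_l$ are added to $S_w$, so that $S_w[x]$ stays the same.
\item The world $z_i$ now also sees $t_i$, and $u\to t_i$ is added to $S_{z_i}$.
\end{itemize}
No formula changes its truth value at any world, as an induction shows. Indeed, the successors that $x$ loses are duplicates of $y_i$, and so are their cones at $x$. The successor that $z_i$ gains is a duplicate of $t_j$. The only cones that grow gain $t_i$, and they already contained $t_j$.

The new model is acyclic in the displayed order. We check that it is tame. An $S$-step that does not end in a leaf ends in some $z_l$ or in $v$.

Suppose that it ends in $z_l$, so that its owner is $w$. The only world in between that can be open is $x$. In that case $x$ is followed by $y_i$, so $l=i$. And indeed $R[z_i]\subseteq S_x[y_i]$.

Suppose that it ends in $v$, so that its owner is $x$. An open world in between is some $z_l$. As $x$ is open, it is then followed by $y_i$, so $l=i$. The world $z_i$ is followed by $u$. And indeed $R[v]\subseteq S_{z_i}[u]$.

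By Lemma \ref{lemm:unravel}, $\chi$ is true everywhere.
\end{proof}

\subsection{The broad series}

Fix $n\geq1$. Let $\Psi^k$ be the formula
\[
\Box^{n-1}\Big((A_1\rhd\Diamond E)\to\Box\big((A_2\rhd\Diamond E)\to\cdots\Box((A_k\rhd\Diamond E)\to\Box\theta)\cdots\big)\Big),
\]
where $\theta$ is
\[
D\rhd F\vee A_1\vee\cdots\vee A_k\ \to\ \Diamond D\wedge\Box\neg E\rhd F .
\]
The frame $G^k$ has a \emph{trunk} $w_{2-n},\ldots,w_k,v$, followed by the worlds
\[
x,\ y_0,\ldots,y_k,\ a_1,\ldots,a_k,\ f,\ b,\ e .
\]
All of $y_0,\ldots,y_k$ are glued. Each world of the trunk sees all later worlds. Further, $x$ sees $y_1,\ldots,y_k$, and $b$ sees $e$. For $p$ in the trunk, $S_p$ has the arrows $q\to e$ for all $q\in R[p]$. The remaining arrows are, for $1\leq l\leq k$,
\[
S_v\colon\ y_0\to f,\ \ y_l\to a_l,\qquad S_{w_l}\colon\ a_l\to b .
\]

\begin{lemma}\label{lemm:broad}
\leavevmode
\begin{enumerate}
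\item $\Psi^k$ is valid on all $\F^n$-frames, but $\Psi^k\notin\Lambda(G^k)$.
\item If $\chi$ is valid on all tree frames and has at most $m$ variables, and $k>2^m$, then $\chi\in\Lambda(G^k)$.
\item $\rr^m\in\Lambda(G^k)$ for all $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\Psi^k$ fails in an $\F^n$-frame, we find a chain $w_{2-n}R\cdots Rw_kRvRxRy$ with the following properties. We have $w_l\Vdash A_l\rhd\Diamond E$ for $l\geq1$. The world $v$ forces the antecedent of $\theta$. We have $x\Vdash\Box\neg E$ and $y\Vdash D$, and $S_v[x]$ omits $F$.

Hence $yS_vy'\Vdash A_l$ for some $l$, and $y'S_{w_l}y''Ru\Vdash E$. Append $n-1$ reflexive steps at $y''$, indexed by $w_0,\ldots,w_{2-n}$. Then $\F^n$ gives $xRu$, a contradiction.

In $G^k$, make $D$ true at the glued leaves, $A_l$ at $a_l$, $F$ at $f$ and $E$ at $e$. As $f\notin S_v[x]$, the formula $\theta$ fails at $v$, and $\Psi^k$ fails at $w_{2-n}$.

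2. Fix an admissible valuation of the variables of $\chi$. Two leaves $a_i$ and $a_j$ with $i\neq j$ agree. We modify the frame in two ways.
\begin{itemize}
\item The world $x$ now sees only $y_i$. The arrows $x\to y_l$ for $1\leq l\leq k$ are added to $S_v$, so that $S_v[x]$ stays the same.
\item The arrow $a_i\to b$ is deleted from $S_{w_i}$.
\end{itemize}
Again no truth value changes. The first modification removes only duplicates of $y_i$, from $R[x]$ and from the cones $S_{w_l}[x]$. The second shrinks $S_{w_i}[a_i]$ to $\{a_i,e\}$. But $w_i$ already saw the duplicate $a_j$, whose cone is $\{a_j,e\}$.

The new model is acyclic in the displayed order. An $S$-step that does not end in a leaf goes from some $a_l$ with $l\neq i$ to $b$, and $R[b]=\{e\}$. Every cone at a world of the trunk contains $e$. The only other earlier world that could be open is $x$. But then the run passes through $y_i$, from which only $a_i$ and $e$ can be reached. So the model is tame, and Lemma \ref{lemm:unravel} applies.

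3. Fix an admissible valuation. Let $x_{m+1}\Vdash A\rhd B$ and $x_{m+1}Rx_m\Vdash U_m\wedge(D_m\rhd A)$. Write $D_{m+1}=A$ and $D_{m+2}=B$. We find $x_mR\cdots Rx_0Ry$ such that $x_i\Vdash D_i\rhd D_{i+1}$ for $1\leq i\leq m+1$, $y\Vdash D_1$, and $C$ holds throughout $S_{x_0}[y]$. The worlds $x_1,\ldots,x_{m+1}$ lie in the trunk.

From any world in $R[x_1]$ that forces $D_1$ we can reach a world $s\Vdash B$ by steps along $S_{x_1},\ldots,S_{x_{m+1}}$. It suffices to arrange that $x_mRs$ and $s\Vdash\Box C$.

If $x_0=x$, then $y$ is glued to $y_0$, and we start from $y_0$. Then $s$ is one of the leaves $y_0$, $f$ and $e$. If $x_0=b$, we start from $y=e$, and $s=e$.

Otherwise $x_0$ lies in the trunk, and we start from $y$. The cone $S_{x_0}[y]$ contains $R[y]$ and $e$, so these force $C$. Consider the set that consists of $y$, the members of $R[y]$, the leaves and $b$. It is closed under all $S_p$, so it contains $s$. All its members force $\Box C$ and are seen by $x_m$.
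\end{proof}

\subsection{Rounding up}

\begin{proof}[Proof of Theorem \ref{theo:negative}]
1. Suppose first that $\mathsf X$ contains some $\rr_n$ with $n\geq1$. By Lemma \ref{lemm:rone}, every $\Psi_k$ is valid on all frames of \extil{X}. In $\rr_{2j}$, the variables with index $j-i$ occur only at modal depth greater than $i$. So at most $12$ variables occur in it at depth at most $3$. The same bound holds for \mo, \ww{} and every $\rr^j$. Take $k>2^{12}$. By Lemma \ref{lemm:slim}, $\Lambda(G_k)$ contains all these principles, and hence also the odd members of the slim series. So $\extil{X}\subseteq\Lambda(G_k)$ and $\extil{X}\nvdash\Psi_k$.

Otherwise $\mathsf X$ contains some $\rr^n$ with $n\geq1$, and its members are among \mo, \ww{} and the $\rr^j$. The principles \mo, \ww{} and $\rr^0$ have at most three variables. By Lemma \ref{lemm:broad} we have $\extil{X}\subseteq\Lambda(G^9)$. So $\Psi^9$ is not provable in \extil{X}, though it is valid on all its frames.

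2. Suppose that $\Log(K)$ has an axiomatization by formulas in at most $m$ variables, and take $k>2^m$. By Lemmas \ref{lemm:slim} and \ref{lemm:broad}, $\Log(K)$ is contained in both $\Lambda(G_k)$ and $\Lambda(G^k)$. But it contains $\Psi_k$ or $\Psi^k$, a contradiction.
\end{proof}

A frame is \emph{simplified} \cite{Vis88} if there is one preorder $S\supseteq R$ such that each $S_x$ is the restriction of $S$ to $R[x]$.

\begin{corollary}
None of the following logics has an axiomatization over \il{} in a bounded number of variables.
\begin{enumerate}
\item $\Log(H)$ and $\Log(H,\ww)$, where $H$ is a union of conditions $\F_n$ and $\F^n$, at least one of which has $n\geq1$.
\item Any complete logic that is contained in \ilal{} and contains some $\rr_n$ or $\rr^n$ with $n\geq1$.
\item The logic of the simplified \ilmo-frames, and that of the simplified \ilwstar-frames.
\end{enumerate}
In particular, \ilmo{} and \ilwstar{} are incomplete for simplified frames.
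\end{corollary}

\begin{proof}
In each case we apply Theorem \ref{theo:negative}.2. The first is immediate.

For the second we use Lemma \ref{lemm:rone} and Theorem A of \cite{Ned}. By that theorem, \ilal{} is valid on the intersection of any finite \extil{M}-frame and any finite \extil{P}-frame with the same worlds. A tree frame is such an intersection. Define $xRt$ by $x\leq o(t)$ in the first frame, and by ``$x$ is open in $t$'' in the second. In both, let $S_x$ be the restriction of $\leq$ to $R[x]$.

For the third, note that tree frames are simplified \ilwstar-frames. It remains to see that a simplified \ilmo-frame satisfies $\F_1$. If $wRxRyS_wzRu$, then $xRu$ and $ySu$, so $yS_xu$. If moreover $uS_xvRt$, then $wRzRuS_wvRt$. Hence $zRt$ and $uSt$, so $uS_zt$.
\end{proof}

Thus the logics in the first item are completely axiomatized by Corollary \ref{coro:series}, and no finite set of principles can replace those axioms.

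\end{document}
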